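\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\let\d=\partial
\let\wt=\widetilde
\let\eps=\varepsilon
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\div{\hbox{\rm div}\,}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Large volume viscosity limit for weak solutions]{The large volume viscosity limit for finite energy compressible flows, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the inhomogeneous incompressible Navier-Stokes equations from the compressible ones in the class of finite energy weak solutions, as the volume viscosity $\nu$ tends to infinity. This solves a problem raised by Danchin and Mucha. The result holds in dimensions two and three, on the torus or with no-slip walls, for large ill-prepared data that may contain vacuum. The pressure may be multiplied by any factor $1\leq\kappa=o(\nu),$ so the Mach number may vanish and the energy may diverge. For bounded initial densities, we describe the solutions \emph{uniformly on the whole time half-line}. Unless the density is constant, the incompressible approximation is valid exactly for $t=o(\nu/\kappa).$ Afterwards the density relaxes to its mean value along a Stokes flow whose divergence is the pressure fluctuation.
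\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{2,3\},$ and let $\Omega$ be the torus $\T^d$ or a smooth bounded domain of $\R^d,$ with $|\Omega|=1.$ We study the barotropic Navier-Stokes system
\begin{equation}\label{CNS}
\begin{array}{lcr}
\rho_t+\div(\rho v)=0&\mbox{in}&\R_+\times\Omega,\\[1ex]
(\rho v)_t+\div(\rho v\otimes v)-\Delta v-\nu\nabla\div v+\kappa\nabla P(\rho)=0&\mbox{in}&\R_+\times\Omega,
\end{array}
\end{equation}
with $v=0$ on $\d\Omega$ if there is a boundary. The shear viscosity is normalized to $1,$ and $\nu>0$ is the volume viscosity. The number $\kappa\geq1$ is the inverse square of the Mach number; a fixed pressure law corresponds, after scaling, to $\kappa=1.$ We set
$$P(\rho):=\rho^\gamma\with\gamma>\frac d2,\qquad e(\rho):=\frac{\rho^\gamma}{\gamma-1}\andf\eps:=\frac\kappa\nu\cdotp$$
The initial conditions are $\rho|_{t=0}=\rho_0\geq0$ and $\rho v|_{t=0}=\rho_0v_0,$ where
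\begin{equation}\label{data}
\bar\rho:=\int_\Omega\rho_0\,dx>0\andf E_0:=\int_\Omega\Bigl(\frac12\rho_0|v_0|^2+e(\rho_0)\Bigr)dx<\infty.
\end{equation}
On the torus, we choose the Galilean frame in which $\int\rho_0v_0\,dx=0.$

Our purpose is to relate \eqref{CNS}, for large $\nu,$ to the inhomogeneous incompressible system
\begin{equation}\label{INS}
\begin{array}{lcr}
\eta_t+\div(\eta u)=0&\mbox{in}&\R_+\times\Omega,\\
(\eta u)_t+\div(\eta u\otimes u)-\Delta u+\nabla\Pi=0&\mbox{in}&\R_+\times\Omega,\\
\div u=0&\mbox{in}&\R_+\times\Omega.
\end{array}
\end{equation}

For general large data, the natural global solutions of both systems are weak ones. We call $(\rho,v)$ a \emph{finite energy solution} of \eqref{CNS} if it has the following three properties, where $H^1_0$ means $H^1$ on the torus.
\begin{itemize}
\item We have $0\leq\rho\in\cC(\R_+;L_1)\cap L_\infty(\R_+;L_\gamma)$ and $v\in L_{2,loc}(\R_+;H^1_0),$ and $\rho v$ is weakly continuous in $L_{2\gamma/(\gamma+1)}.$ The initial conditions hold, and the momentum equation holds in the sense of distributions.
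\item For all $b\in\cC^1(\R_+)$ that are affine near infinity, and with test functions that need not vanish on $\d\Omega,$
\begin{equation}\label{renorm}
b(\rho)_t+\div(b(\rho)v)+\bigl(\rho b'(\rho)-b(\rho)\bigr)\div v=0.
\end{equation}
\item Let $K:=\frac12\int_\Omega\rho|v|^2dx$ and $\cE:=K+\kappa\int_\Omega e(\rho)\,dx.$ There is a set $\cT\subset\R_+$ of full measure, containing $0,$ such that
\begin{equation}\label{energy}
\cE(t)+\int_s^t\bigl(\|\nabla v\|_2^2+\nu\|\div v\|_2^2\bigr)dt'\leq\cE(s)\quad\hbox{for all }s<t\hbox{ in }\cT.
\end{equation}
\end{itemize}
The existence theory is due to P.-L. Lions \cite{Lions98} and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} (see also \cite{Fe,NS}):
\begin{thm}\label{th:0}
For all $\nu,\kappa>0$ and all data satisfying \eqref{data}, System \eqref{CNS} has a finite energy solution.
\end{thm}
For the corresponding theory of \eqref{INS}, we refer to \cite{Lions96}. By a \emph{weak solution} of \eqref{INS} we mean a pair $(\eta,u)$ such that $u\in L_2(\R_+;H^1_0)$ is divergence free, $\eta\in\cC(\R_+;L_\gamma)$ is the renormalized solution of the first equation with initial value $\rho_0,$ the identity
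\begin{equation}\label{weakINS}
\int_0^\infty\!\!\!\int_\Omega\bigl(\eta u\cdot\varphi_t+(\eta u\otimes u-\nabla u):\nabla\varphi\bigr)dx\,dt+\int_\Omega\rho_0v_0\cdot\varphi(0)\,dx=0
\end{equation}
holds for all divergence-free $\varphi\in\cC_c^\infty(\R_+\times\Omega),$ and, for almost all $t,$
\begin{equation}\label{energyINS}
\frac12\int_\Omega(\eta|u|^2)(t)\,dx+\int_0^t\|\nabla u\|_2^2\,dt'\leq\frac12\int_\Omega\rho_0|v_0|^2\,dx.
\end{equation}

The limit $\nu\to\infty$ was justified by Danchin and Mucha for nearly constant densities in \cite{DM1}, and for large variations of the density in \cite{DM2}. The latter paper treats regular solutions without vacuum on $\T^2,$ on a fixed time interval. It states that no link between the weak solutions of the two systems is known. The obstacle indicated there is that the additional density estimate behind Theorem \ref{th:0} degenerates as $\nu\to\infty.$

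Later, the same authors \cite{DM3} treated bounded densities with vacuum and $H^1$ velocities on $\T^2.$ Lei and Xiong removed the restriction on $\div v_0$ \cite{LX1}, and considered planar domains with slip conditions \cite{LX2}. In dimension three, large axisymmetric data away from the axis are covered by \cite{Lei,WWZ}. All these works first construct solutions with estimates above the energy level, and then let $\nu\to\infty.$ That route is not available for general three-dimensional data. We address here two questions:
\begin{itemize}
\item Do \emph{arbitrary} finite energy solutions of \eqref{CNS} converge to weak solutions of \eqref{INS}? Does this persist if the Mach number tends to zero as well?
\item For how long does \eqref{INS} describe the compressible flow, and what replaces it afterwards?
\end{itemize}

The answers rest on two observations:
\begin{itemize}
\item Instead of estimating the pressure, one may estimate the effective viscous flux against a truncation of the pressure. The resulting bound is uniform in $\nu,$ $\kappa$ and time (Section \ref{s:flux}). It allows us to remove almost all the potential energy from \eqref{energy} (Section \ref{s:energy}).
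\item At large times, the transport by the divergence-free part of the velocity is small, although we have no uniform bound in $L_1(\R_+)$ for that part (Section \ref{s:transport}).
\end{itemize}

In both statements below, the data are fixed and satisfy \eqref{data}, and $(\rho_n,v_n)$ is any finite energy solution with parameters $\nu_n$ and $\kappa_n\geq1.$ We assume that
\begin{equation}\label{regime}
\eps_n:=\frac{\kappa_n}{\nu_n}\to0\andf\kappa_n\int_\Omega\bigl(P(\rho_0)-\eps_n^{-1}\bigr)_+dx\to0.
\end{equation}
The second condition follows from the first if $(\kappa_n)$ is bounded, or if $\rho_0$ is bounded.

\begin{thm}\label{th:1}
There are constants $c,C>0,$ and $\theta>0$ depending only on $d$ and $\gamma,$ such that for large $n$ and almost all $t>0,$
\begin{equation}\label{decay}
\int_\Omega(\rho_n|v_n|^2)(t)\,dx+\int_t^\infty\|v_n\|_{H^1}^2\,dt'\leq C\bigl(e^{-ct}+\eps_n^\theta\bigr).
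\end{equation}
Along a subsequence, there is a weak solution $(\eta,u)$ of \eqref{INS} such that, for all $T>0$ and $1\leq m<\gamma,$
\begin{gather*}
\rho_n\to\eta\ \hbox{ in }\ \cC([0,T];L_m),\qquad v_n\rightharpoonup u\ \hbox{ in }\ L_2(\R_+;H^1),\\
\sqrt{\rho_n}\,v_n\to\sqrt\eta\,u\ \hbox{ in }\ L_2(\R_+\times\Omega).
\end{gather*}
As $t\to\infty,$ the density $\eta(t)$ has a limit $\eta_\infty$ in $L_\gamma,$ which is a rearrangement of $\rho_0.$

If $\rho_0$ and $1/\rho_0$ are bounded, then one may replace $v_0$ in \eqref{weakINS} and \eqref{energyINS} by $u_0,$ its orthogonal projection in $L_2(\rho_0\,dx)$ on the divergence-free fields tangent to $\d\Omega.$
\end{thm}

If $\kappa_n\to\infty$ and $\rho_0$ is not constant, then the potential energy in excess of equilibrium tends to infinity, and \eqref{energy} gives no uniform bound on the kinetic energy. Inequality \eqref{decay} shows that only a bounded amount of this energy reaches the motion. By contrast, in the usual barotropic low Mach number limit \cite{LM}, the density has to be asymptotically constant.

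To answer the second question, we introduce the slow time $\tau=\eps t$ and the system
\begin{equation}\label{slow}
\begin{array}{lcr}
\varrho_\tau+\div(\varrho V)=0&\mbox{in}&\R_+\times\Omega,\\
-\Delta V+\nabla\pi=0&\mbox{in}&\R_+\times\Omega,\\
\div V=P(\varrho)-\int_\Omega P(\varrho)\,dx&\mbox{in}&\R_+\times\Omega.
\end{array}
\end{equation}
It is completed by $V|_{\d\Omega}=0$ in a domain, and by $\int\varrho V\,dx=0$ on the torus.

\begin{thm}\label{th:2}
Let $\rho_0$ be bounded, and take the subsequence and the limit given by Theorem \ref{th:1}. There is a distributional solution $(\varrho,V)$ of \eqref{slow} with
$$\varrho\in L_\infty(\R_+\times\Omega)\cap\cC(\R_+;L_1),\qquad V\in L_2(\R_+;H^1_0)\andf\varrho(0)=\eta_\infty,$$
such that, along a further subsequence and for all $1\leq m<\gamma,$
\begin{equation}\label{composite}
\sup_{t\geq0}\,\bigl\|\rho_n(t)-\eta(t)-\varrho(\eps_nt)+\eta_\infty\bigr\|_m\to0.
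\end{equation}
Moreover, $\|\varrho(\tau)-\bar\rho\|_2^2\leq C\exp(-\bar\rho^{\,\gamma}\tau).$ If $\rho_0$ is not constant, then for any times $T_n\geq0,$
\begin{equation}\label{sharp}
\sup_{t\leq T_n}\|\rho_n(t)-\eta(t)\|_1\to0\quad\hbox{if and only if}\quad T_n=o(\nu_n/\kappa_n).
\end{equation}
\end{thm}

On the torus, a time-dependent translation turns \eqref{slow} into the compressible Stokes system, whose bounded solutions are unique by a theorem of Szlenk \cite{Sz}. We shall not use this fact. Danchin \cite{D26} obtained the same nonlocal equation in a different regime, where both viscosities are large and the density is close to a constant in a critical Besov space. That regime has no incompressible stage.

The time scales may be read off from the linearization about $(\rho,v)=(1,0),$ which is discussed in \cite{DM2} for $\kappa=1.$ A divergence-free mode of frequency $\xi$ decays at the rate $|\xi|^2.$ For a potential mode, the exponents solve
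$$\lambda^2+(1+\nu)|\xi|^2\lambda+\gamma\kappa|\xi|^2=0,$$
so they are close to $-\nu|\xi|^2$ and $-\gamma\eps.$ Our theorems are the large data counterpart of this picture. The velocity is projected during a time $1/\nu,$ the density is stirred during a time of order one, and it relaxes during a time $1/\eps.$

Let us also say what is not proved. We obtain no regularity or uniqueness for \eqref{CNS}, and in particular we do not settle the large data regularity problem at fixed $\nu.$ The range $\gamma\leq d/2$ is not covered. The convergence \eqref{composite} comes without a rate, and we pass to subsequences because we do not prove uniqueness for the limit problems.

Several ingredients are classical. Testing the momentum equation with an inverse divergence of a function of the density, and proving compactness by means of $\rho\log\rho,$ go back to \cite{Lions98}. Our truncations are in the spirit of \cite{FNP}. Steps 1 and 2 of Section \ref{s:limit} adapt the compactness arguments of \cite{DL} and \cite[Chapter 2]{Lions96}.
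\medbreak
We close with some notation. We write $\|\cdot\|_m$ for the norm of $L_m(\Omega),$ $m'$ for the conjugate exponent of $m,$ and
$$\langle f\rangle:=\int_\Omega f\,dx,\qquad\wt f:=f-\langle f\rangle,\qquad P_k:=\min(P,k).$$
We often write $P$ and $P_k$ for $P(\rho)$ and $P_k(\rho).$ As $\gamma>d/2,$ we can fix finite exponents $p>2$ and $q>d$ with
\begin{equation}\label{exponents}
\frac1p>\frac12-\frac1d\andf\frac1\gamma+\frac2p+\frac1q\leq1,\qquad\hbox{and we set}\quad\frac1r:=\frac1\gamma+\frac1p,\quad\theta:=\frac1q\cdotp
\end{equation}
Thus $H^1$ is compactly embedded in $L_p,$ and $p'<\gamma.$ The constants $c$ and $C$ may depend on $\Omega,\gamma,\bar\rho,E_0,$ and on $\|\rho_0\|_\infty$ when $\rho_0$ is assumed to be bounded. They never depend on $\nu,$ $\kappa,$ the time interval or the chosen solution.

\section{Estimates for the effective viscous flux}\label{s:flux}

In this section and the next, $(\rho,v)$ is a finite energy solution and $1\leq\kappa\leq\nu.$ Removing a null set from $\cT,$ we may assume that the weakly continuous momentum equals $\rho(t)v(t)$ for $t\in\cT.$ Since $\cE(0)\leq\kappa E_0,$ dividing \eqref{energy} by $\kappa$ gives
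\begin{equation}\label{basic}
\sup_{t\geq0}\,\langle P\rangle\leq(\gamma-1)E_0\andf\int_0^\infty\|\div v\|_2^2\,dt\leq E_0\,\eps.
\end{equation}
On the torus, $\langle\rho v\rangle=0,$ whence $\bar\rho\,|\langle v\rangle|\leq\|\rho\|_\gamma\|\wt v\|_p.$ In both geometries, the Poincar\'e and H\"older inequalities therefore yield
\begin{equation}\label{poincare}
\|v\|_{H^1}+\|v\|_p+\|\rho v\|_r+K^{1/2}\leq C\|\nabla v\|_2\andf\|\rho v\|_1\leq CK^{1/2}.
\end{equation}

Let $\Phi\in L_{\infty,loc}(\R_+;W^1_\infty)$ vanish on $\d\Omega$ and satisfy $\Phi_t\in L_{2,loc}(\R_+;L_{r'}).$ Cutting off near the boundary and mollifying, we see that $\Phi$ is an admissible test function:
\begin{multline}\label{test}
\int_s^t\!\!\int_\Omega\bigl(\nabla v:\nabla\Phi+(\nu\,\div v-\kappa P)\div\Phi\bigr)dx\,dt'\\
=\int_s^t\!\!\int_\Omega\bigl(\rho v\cdot\Phi_t+\rho v\otimes v:\nabla\Phi\bigr)dx\,dt'-\biggl[\int_\Omega\rho v\cdot\Phi\,dx\biggr]_s^t.
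\end{multline}

Our test functions come from the stationary Stokes system
$$-\Delta\Phi+\nabla\pi=F,\qquad\div\Phi=\wt f,\qquad\Phi|_{\d\Omega}=0,\qquad\langle\pi\rangle=0.$$
On the torus, we replace $F$ by $\wt F$ and the boundary condition by $\langle\Phi\rangle=0.$ We write $\Phi=\cS f$ when $F=0,$ and $(\Phi,\pi)=(\cA F,\cR F)$ when $f=0.$ For $1<m<\infty$ and $j\in\{0,1\},$ one has
\begin{equation}\label{stokes}
\begin{gathered}
\|\cS f\|_{W^{j+1}_m}\leq C_m\|\wt f\|_{W^j_m},\qquad\|\cA F\|_{H^1}\leq C\|F\|_{H^{-1}},\\
\|\cA F\|_{W^2_m}+\|\cR F\|_{W^1_m}\leq C_m\|F\|_m.
\end{gathered}
\end{equation}
See \cite[Theorem IV.6.1]{Ga} for domains; on the torus these are Calder\'on-Zygmund estimates. Integration by parts shows that for all divergence-free $w\in H^1_0,$
\begin{equation}\label{duality}
\int_\Omega\nabla\cS f:\nabla w\,dx=0\andf\int_\Omega\cS f\cdot F\,dx=-\int_\Omega f\,\cR F\,dx.
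\end{equation}

\begin{prop}\label{p:flux}
For all $k\geq1$ and $s<t$ in $\cT,$
\begin{multline*}
\biggl|\int_s^t\!\!\int_\Omega(\nu\,\div v-\kappa\wt P)\,P_k\,dx\,dt'\biggr|
\leq Ck^{1-\theta}\biggl(K(s)^{1/2}+K(t)^{1/2}+\int_s^t\|\nabla v\|_2^2\,dt'\biggr)\\
+C\int_s^t\|\div v\|_2\,\|\wt{P_k}\|_2\,dt'.
\end{multline*}
\end{prop}

\begin{proof}
Let $\Gamma$ be a concave nondecreasing $\cC^1$ function on $\R_+,$ constant on $[k,\infty),$ with $0\leq\Gamma(y)\leq\min(y,k).$ Put $g:=\Gamma\circ P.$ By concavity, $0\leq zg'(z)\leq\gamma g(z).$ Hence \eqref{basic} implies
\begin{equation}\label{gq}
\|g(\rho)\|_q+\|\rho g'(\rho)\|_q\leq C\|P_k\|_q\leq Ck^{1-\theta}.
\end{equation}
For $0<\delta\leq1,$ let $J_\delta=e^{\delta\Delta}$ be the heat semigroup, with Neumann conditions if there is a boundary. It is self-adjoint, preserves the mean value, contracts every $L_m,$ and is bounded on $W^1_r$ uniformly in $\delta.$ We take
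$$\Phi:=\cS J_\delta\,g(\rho).$$
This field is Lipschitz in space. By \eqref{stokes}, \eqref{gq} and $q>d,$
\begin{equation}\label{Phi}
\|\Phi\|_\infty+\|\nabla\Phi\|_q\leq Ck^{1-\theta}.
\end{equation}

To bound $\Phi_t,$ fix a smooth field $F$ and set $\pi:=J_\delta\cR F.$ From \eqref{duality} and \eqref{renorm},
$$\frac d{dt}\int_\Omega\Phi\cdot F\,dx=-\int_\Omega g(\rho)\,v\cdot\nabla\pi\,dx+\int_\Omega\bigl(\rho g'(\rho)-g(\rho)\bigr)\pi\,\div v\,dx.$$
We have $\|\pi\|_{W^1_r}\leq C\|F\|_r.$ Moreover, \eqref{exponents} gives $\frac1q+\frac1p+\frac1r\leq1$ and $\frac1r-\frac1d<\frac12-\frac1q,$ so that $W^1_r\hookrightarrow L_{2q/(q-2)}.$ Both integrals are thus bounded by $Ck^{1-\theta}\|\nabla v\|_2\|F\|_r,$ which means that
\begin{equation}\label{Phit}
\|\Phi_t\|_{r'}\leq Ck^{1-\theta}\|\nabla v\|_2.
\end{equation}

By \eqref{poincare}, \eqref{Phi}, \eqref{Phit} and \eqref{exponents}, the right-hand side of \eqref{test} is bounded in absolute value by the first term of the claimed estimate. Since $v-\cS\div v$ is divergence free, \eqref{duality} gives
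$$\biggl|\int_\Omega\nabla v:\nabla\Phi\,dx\biggr|=\biggl|\int_\Omega\nabla\cS\div v:\nabla\Phi\,dx\biggr|\leq C\|\div v\|_2\,\|\wt{g(\rho)}\|_2.$$
The remaining term in \eqref{test} is the integral of $(\nu\,\div v-\kappa\wt P)J_\delta g(\rho).$ As $\delta\to0,$ $J_\delta g(\rho)$ tends to $g(\rho)$ weakly-$*$ in $L_\infty((s,t)\times\Omega).$ This proves the estimate with $g(\rho)$ in place of $P_k.$ It remains to let $\Gamma$ tend uniformly to $\min(\cdot,k).$
\end{proof}

\section{Modulated energy estimates}\label{s:energy}

The potential energy associated with $P_k$ is
$$e_k(z):=z\int_0^z\frac{P_k(y)}{y^2}\,dy.$$
It is $\cC^1,$ affine near infinity, and $ze_k'-e_k=P_k.$ Therefore \eqref{renorm} yields the \emph{equality}
\begin{equation}\label{ek}
\bigl[\langle e_k(\rho)\rangle\bigr]_s^t=-\int_s^t\!\!\int_\Omega P_k\,\div v\,dx\,dt'.
\end{equation}
As $(P-k)_+/P$ is nondecreasing, we also have
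\begin{equation}\label{etail}
0\leq e-e_k\leq\frac{(P-k)_+}{\gamma-1}\cdotp
\end{equation}
We truncate at the level $1/\eps,$ above which the pressure relaxes in a time of order one. Accordingly, we define
\begin{gather*}
G:=\nu\,\div v-\kappa\wt{P_{1/\eps}},\qquad\cH:=K+\kappa\bigl\langle(e-e_{1/\eps})(\rho)\bigr\rangle,\\
\cD:=\|\nabla v\|_2^2+\frac1\nu\|G\|_2^2+\frac\kappa2\bigl\langle(P-1/\eps)_+\bigr\rangle.
\end{gather*}

\begin{prop}\label{p:mod}
There is $\eps_0>0,$ depending only on $\Omega,\gamma,\bar\rho$ and $E_0,$ with the following property. If $\eps\leq\eps_0$ and $\kappa\langle(P(\rho_0)-1/\eps)_+\rangle\leq1,$ then for all $s\leq t$ in $\cT,$
\begin{gather}
\cH(t)+\int_s^t\cD\,dt'\leq\cH(s)+C\eps^\theta,\label{mod}\\
\cH(t)+\int_t^\infty\cD\,dt'\leq C\bigl(e^{-ct}+\eps^\theta\bigr).\label{moddecay}
\end{gather}
\end{prop}

\begin{proof}
Put $k=1/\eps.$ We subtract $\kappa$ times \eqref{ek} from \eqref{energy}. As $\langle\div v\rangle=0,$ this gives
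\begin{equation}\label{mod0}
\cH(t)+\int_s^t\bigl(\|\nabla v\|_2^2+\langle G\,\div v\rangle\bigr)dt'\leq\cH(s).
\end{equation}
By the definition of $G,$
\begin{equation}\label{divv}
\div v=\nu^{-1}G+\eps\wt{P_k}.
\end{equation}
Next, $G=(\nu\,\div v-\kappa\wt P)+\kappa(\wt P-\wt{P_k}),$ and $P_k=k$ wherever $P\neq P_k.$ Hence
$$\langle G\,\div v\rangle=\frac1\nu\|G\|_2^2+\kappa\eps\bigl(k-\langle P_k\rangle\bigr)\bigl\langle(P-k)_+\bigr\rangle+\eps\bigl\langle(\nu\,\div v-\kappa\wt P)P_k\bigr\rangle.$$
For small $\eps_0,$ \eqref{basic} ensures that $\eps(k-\langle P_k\rangle)\geq1/2.$ We estimate the last term with Proposition \ref{p:flux}. Note that $\eps k^{1-\theta}=\eps^\theta$ and that, by \eqref{divv}, \eqref{basic} and $\nu\geq1,$
$$\int_s^t\|\div v\|_2\,\|\eps\wt{P_k}\|_2\,dt'\leq C\eps+C\eps^{1/2}\biggl(\int_s^t\cD\,dt'\biggr)^{1/2}.$$
Since $\theta<1/2,$ Inequality \eqref{mod0} becomes
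$$\cH(t)+\int_s^t\cD\,dt'\leq\cH(s)+C\eps^\theta\biggl(1+\cH(s)+\cH(t)+\int_s^t\cD\,dt'\biggr).$$
All the terms are finite, and $\cH(0)\leq C$ by \eqref{etail}. Taking $s=0$ and $C\eps_0^\theta\leq1/2,$ we get $\cH\leq C$ on $\cT$ and $\int_0^\infty\cD\,dt\leq C.$ Inserting these bounds in the right-hand side proves \eqref{mod}.

By \eqref{poincare} and \eqref{etail}, we have $\cH\leq C\cD.$ Set $Y(s):=\int_s^\infty\cD\,dt'$ and let $t\to\infty$ in \eqref{mod}. We obtain $Y\leq-CY'+C\eps^\theta$ almost everywhere, whence $Y(t)\leq C(e^{-ct}+\eps^\theta).$ Finally, for $t\geq1,$ averaging \eqref{mod} over $s\in(t-1,t)$ gives $\cH(t)\leq CY(t-1)+C\eps^\theta.$
\end{proof}

We do not know that a bounded initial density remains bounded. The next statement is a substitute that holds for all time.

\begin{prop}\label{p:tail}
Let $\rho_0$ be bounded, and set
$$L:=\max\bigl\{1,\;\|\rho_0\|_\infty^\gamma,\;2(\gamma-1)E_0\bigr\}\andf M:=(2L)^{1/\gamma}.$$
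If $\eps\leq\min\{\eps_0,1/(2L)\},$ then
\begin{equation}\label{tail}
\nu\,\sup_{t\geq0}\int_{\{\rho\geq M\}}\rho\,dx+\kappa\int_0^\infty\!\!\!\int_{\{\rho\geq M\}}P\,dx\,dt\leq C.
\end{equation}
\end{prop}

\begin{proof}
Proposition \ref{p:mod} applies. From \eqref{divv}, \eqref{basic}, \eqref{moddecay} and $1/\nu\leq\eps,$ we get
$$\int_0^\infty\|\wt{P_{1/\eps}}\|_2^2\,dt\leq C\eps^{-1}.$$
Truncation does not increase the variance, so the same bound holds for $\wt{P_L}$ and $\wt{P_{2L}}.$ Consequently, for $k\in\{L,2L\},$ the right-hand side in Proposition \ref{p:flux} is at most $C.$

Put $g:=P_{2L}-P_L$ and $b:=e_{2L}-e_L.$ Since $b(\rho_0)=0,$ Identity \eqref{ek} gives, for $t\in\cT,$
$$\nu\langle b(\rho(t))\rangle+\kappa\int_0^t\langle\wt P\,g(\rho)\rangle\,dt'=-\int_0^t\bigl\langle(\nu\,\div v-\kappa\wt P)\,g(\rho)\bigr\rangle\,dt'\leq C.$$
By continuity, this holds for all $t.$ The functions $g$ and $b$ are nonnegative. Where $g(\rho)>0,$ we have $P\geq L\geq2\langle P\rangle,$ and thus $\wt P\geq P/2.$ For $z\geq M,$ we have $g(z)=L$ and $b(z)/z\geq b(M)/M>0.$ Inequality \eqref{tail} follows.
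\end{proof}

\section{Convergence to the incompressible system}\label{s:limit}

We now prove Theorem \ref{th:1}. Inequality \eqref{decay} is a consequence of \eqref{moddecay} and \eqref{poincare}. After extraction, $v_n\rightharpoonup u$ in $L_2(\R_+;H^1_0).$ By \eqref{basic}, $\div v_n\to0$ in $L_2(\R_+\times\Omega),$ so $\div u=0.$

We shall use two facts from \cite{DL}, applied after extension by zero if $\Omega$ has a boundary. Let $W\in L_1(0,T;H^1_0)$ with $\div W\in L_1(0,T;L_\infty),$ and consider the equation $f_t+\div(fW)=0.$
\begin{itemize}
\item Its bounded distributional solutions are determined by their initial value, belong to $\cC([0,T];L_1),$ and are renormalized.
\item If $\div W=0,$ each initial value in $L_\gamma$ generates a unique renormalized solution. It lies in $\cC([0,T];L_\gamma),$ and its distribution function does not depend on time.
\end{itemize}
Let $\eta$ be the renormalized solution associated with $u$ and $\rho_0.$

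\subsubsection*{Step 1. Convergence of the density}
Let $b\in\cC^1(\R_+)$ be constant near infinity. By \eqref{renorm}, for each $\varphi\in\cC^\infty(\overline\Omega),$ the functions $t\mapsto\langle b(\rho_n)\varphi\rangle$ are equicontinuous. So $(b(\rho_n))$ is relatively compact in $\cC([0,T];L_2\hbox{-weak}),$ and thus in $\cC([0,T];(H^1)').$ This allows us to pass to the limit in $b(\rho_n)v_n.$ As $\div v_n\to0,$ every limit point solves $f_t+\div(fu)=0$ with initial value $b(\rho_0).$ Hence it equals $b(\eta).$

Applying this to $b$ and $b^2,$ we find that $b(\rho_n(t_n))\to b(\eta(t))$ strongly in $L_2$ whenever $t_n\to t.$ Now choose $b$ with $0\leq b(z)\leq z$ and $b(z)=z$ on $[0,N].$ Then $\|\rho_n-b(\rho_n)\|_1\leq CN^{1-\gamma},$ and likewise for $\eta.$ Letting $N\to\infty$ proves that $\rho_n\to\eta$ in $\cC([0,T];L_1).$ Interpolation gives all exponents $m<\gamma.$

\subsubsection*{Step 2. Convergence of the velocity}
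Since $p'<\gamma,$ Step 1 shows that $\rho_nv_n$ and $\sqrt{\rho_n}\,v_n$ converge weakly to $\eta u$ and $\sqrt\eta\,u.$

Let $\cV$ be the space of divergence-free fields of $H^1_0.$ The momenta are bounded in $L_\infty(\R_+;L_{2\gamma/(\gamma+1)}),$ hence in $L_\infty(\R_+;L_{p'})$ by \eqref{exponents}. They therefore take their values in a compact subset of $\cV'.$ For divergence-free $\varphi\in\cC^\infty_c(\Omega),$ \eqref{test} and \eqref{decay} show that the functions $t\mapsto\langle\rho_nv_n\cdot\varphi\rangle$ are equicontinuous. Such fields are dense in $\cV,$ so $\rho_nv_n\to\eta u$ in $\cC([0,T];\cV').$

On the other hand, $\cS\div v_n\to0$ in $L_2(\R_+;H^1),$ and $v_n-\cS\div v_n\rightharpoonup u$ in $L_2(\R_+;\cV).$ Therefore
$$\int_0^T\langle\rho_n|v_n|^2\rangle\,dt=\int_0^T\bigl\langle\rho_nv_n\cdot(v_n-\cS\div v_n)\bigr\rangle\,dt+o(1)\longrightarrow\int_0^T\langle\eta|u|^2\rangle\,dt.$$
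Thus $\sqrt{\rho_n}\,v_n\to\sqrt\eta\,u$ in $L_2((0,T)\times\Omega).$ By \eqref{poincare} and \eqref{decay}, the convergence holds in $L_2(\R_+\times\Omega).$ We can now pass to the limit in \eqref{test} with divergence-free test functions, and obtain \eqref{weakINS}.

By \eqref{regime} and \eqref{etail}, Inequality \eqref{mod} with $s=0$ implies
\begin{equation}\label{limenergy}
K_n(t)+\int_0^t\Bigl(\|\nabla v_n\|_2^2+\frac1{\nu_n}\|G_n\|_2^2\Bigr)dt'\leq\frac12\langle\rho_0|v_0|^2\rangle+o(1).
\end{equation}
Lower semicontinuity yields \eqref{energyINS}.

\subsubsection*{Step 3. Large time behavior of the limit}
From \eqref{decay}, we have $\int_t^\infty\|u\|_{H^1}^2dt'\leq Ce^{-ct}.$ Hence $u\in L_1(\R_+;H^1_0).$ In the time variable $t/(1+t),$ the density $\eta$ is transported by a divergence-free field of $L_1(0,1;H^1_0).$ It is therefore continuous in $L_\gamma$ up to time $1,$ with constant distribution function. This defines $\eta_\infty.$

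\subsubsection*{Step 4. The initial layer}
Assume now that $0<\rho_*\leq\rho_0\leq\rho^*.$ Replacing $v_0$ by $u_0$ does not change \eqref{weakINS}. In view of \eqref{limenergy}, it is enough to prove that for all $t>0,$
\begin{equation}\label{layer}
\liminf_{n\to\infty}\frac1{\nu_n}\int_0^t\|G_n\|_2^2\,dt'\geq\frac12\bigl\langle\rho_0(|v_0|^2-|u_0|^2)\bigr\rangle.
\end{equation}
Set $(\hat\rho_n,w_n)(\sigma):=(\rho_n,v_n)(\sigma/\nu_n),$ and fix $\Sigma>0.$ Since $\|\eps\wt{P_{1/\eps}}\|_2^2\leq\eps\langle P\rangle,$ Identity \eqref{divv} gives
\begin{equation}\label{layer1}
\|\div w_n\|_{L_2((0,\Sigma)\times\Omega)}\leq\biggl(\frac1{\nu_n}\int_0^{\Sigma/\nu_n}\|G_n\|_2^2\,dt\biggr)^{1/2}+C(\Sigma\eps_n)^{1/2}.
\end{equation}
By Step 1, $\hat\rho_n\to\rho_0$ in $\cC([0,\Sigma];L_1).$ Take a subsequence realizing the lower limit in \eqref{layer}. We may assume that $\sqrt{\hat\rho_n}\,w_n$ tends weakly-$*$ in $L_\infty(\R_+;L_2)$ to a limit, which we write as $\sqrt{\rho_0}\,w.$

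Let $B_n(\sigma):=\{\hat\rho_n(\sigma)<\rho_*/2\}.$ We apply \eqref{renorm} with a function $b\geq0$ equal to $1$ on $[0,\rho_*/2]$ and to $0$ on $[\rho_*,\infty).$ With \eqref{layer1}, this gives $|B_n(\sigma)|\leq C_\Sigma/\nu_n$ for $\sigma\leq\Sigma.$ As $p>2,$
$$\int_0^\Sigma\|w_n1_{B_n}\|_1\,d\sigma\leq C_\Sigma\,\nu_n^{-1/p'}\|w_n\|_{L_2(\R_+;L_p)}\leq C_\Sigma\,\nu_n^{1/2-1/p'}\to0.$$
Besides, $\hat\rho_n^{-1/2}1_{\Omega\setminus B_n}\to\rho_0^{-1/2}$ in $L_2.$ Hence $w_n\rightharpoonup w$ in $L_1((0,\Sigma)\times\Omega).$

Let $X$ be the space of fields in $L_2$ with divergence in $L_2$ and zero normal trace; $\cC_c^\infty(\Omega)$ is dense in it. By \eqref{layer1}, $w\in L_{2,loc}(\R_+;X).$ We now take $\Phi=\varphi(\nu_nt,x)$ in \eqref{test}, with $\varphi\in\cC_c^\infty(\R_+\times\Omega).$ The pressure term is $O(\eps_n),$ and the convection and shear terms are $O(\nu_n^{-1/2}).$ Thus $w$ is the variational solution of
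$$\rho_0w_\sigma=\nabla\div w,\qquad w(0)=v_0.$$
In other words, $w(\sigma)=e^{-\sigma A}v_0,$ where $A$ is the nonnegative self-adjoint operator of $L_2(\rho_0\,dx)$ associated with the closed form $\|\div w\|_2^2$ on $X.$ By the spectral theorem, $w(\sigma)$ tends to the projection of $v_0$ on $\ker A,$ which is $u_0,$ and
$$\int_0^\infty\|\div w\|_2^2\,d\sigma=\frac12\bigl\langle\rho_0(|v_0|^2-|u_0|^2)\bigr\rangle.$$
Letting $n\to\infty$ and then $\Sigma\to\infty$ in \eqref{layer1} proves \eqref{layer}, and Theorem \ref{th:1}.\qed

\section{Estimates for the transport at large times}\label{s:transport}

Integrating \eqref{decay} over a time $1/\eps$ bounds the displacement of the fluid only by $\eps^{(\theta-1)/2},$ which is large. The following statement shows that, all the same, only the part $\cS\div v$ of the velocity moves the mass at large times.

\begin{prop}\label{p:transport}
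Under the assumptions of Proposition \ref{p:tail}, let $\varphi\in\cC^\infty(\overline\Omega).$ Put $\zeta:=\nabla\varphi$ in a domain, and $\zeta:=\nabla\varphi-\bar\rho^{\,-1}\langle\rho\nabla\varphi\rangle$ on the torus. Then for all $0\leq s<t,$
$$\biggl|\bigl[\langle\rho\varphi\rangle\bigr]_s^t-\int_s^t\langle\rho\,\zeta\cdot\cS\div v\rangle\,dt'\biggr|\leq C_\varphi\bigl(e^{-cs}+\eps^\theta\bigr)^{1/2}.$$
\end{prop}

\begin{proof}
By continuity, we may take $s$ and $t$ in $\cT.$ Set $w:=v-\cS\div v$ in a domain, and $w:=\wt v-\cS\div v$ on the torus. In the latter case, $\langle\rho v\rangle=\langle\rho\zeta\rangle=0.$ So in both cases,
$$\frac d{dt}\langle\rho\varphi\rangle=\langle\rho v\cdot\nabla\varphi\rangle=\langle\rho\,\zeta\cdot\cS\div v\rangle+\langle\rho\,\zeta\cdot w\rangle,$$
and we have to bound the time integral of the last term.

Fix a nondecreasing function $\chi\in\cC^1(\R_+)$ such that
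\begin{equation}\label{chi}
\chi(z)=z\ \hbox{ on }[0,M],\qquad\chi(z)\leq z,\qquad\chi\hbox{ is constant on }[2M,\infty).
\end{equation}
Since $p'\leq\min(\gamma,2)$ and $M\geq1,$ \eqref{basic} gives
$$\|\rho-\chi(\rho)\|_{p'}^2\leq\biggl(\int_{\{\rho\geq M\}}P\,dx\biggr)^{2/p'}\leq C\int_{\{\rho\geq M\}}P\,dx.$$
Thanks to \eqref{tail} and to $\|w\|_p\leq C\|\nabla v\|_2,$ we deduce that
\begin{equation}\label{tr1}
\int_s^t\bigl|\bigl\langle(\rho-\chi(\rho))\,\zeta\cdot w\bigr\rangle\bigr|\,dt'\leq C_\varphi\biggl(\int_s^\infty\|\nabla v\|_2^2\,dt'\biggr)^{1/2}.
\end{equation}

For the main part, put $F:=\chi(\rho)\zeta$ and $\Psi:=\cA F.$ The definition of $\cA$ and \eqref{duality} yield
$$\langle F\cdot w\rangle=\langle\nabla w:\nabla\Psi\rangle=\langle\nabla v:\nabla\Psi\rangle.$$
As $F$ is bounded, $\|\Psi\|_{W^1_\infty}\leq C_\varphi.$ The mass equation gives $|\zeta_t|\leq C_\varphi\|\rho v\|_1.$ Together with \eqref{renorm} for $b=\chi$ and \eqref{poincare}, this implies $\|F_t\|_{H^{-1}}\leq C_\varphi\|\nabla v\|_2.$ Since $r'\leq p,$ we get
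$$\|\Psi_t\|_{r'}\leq C\|\Psi_t\|_{H^1}\leq C_\varphi\|\nabla v\|_2.$$
We use $\Psi$ as a test function in \eqref{test}. It is divergence free, so the terms containing $\nu$ and $\kappa$ vanish, and
\begin{equation}\label{tr2}
\biggl|\int_s^t\langle F\cdot w\rangle\,dt'\biggr|\leq C_\varphi\biggl(K(s)^{1/2}+K(t)^{1/2}+\int_s^t\|\nabla v\|_2^2\,dt'\biggr).
\end{equation}
The claim follows from \eqref{tr1}, \eqref{tr2} and \eqref{moddecay}.
\end{proof}

\section{The slow relaxation of the density}

This last section contains the proof of Theorem \ref{th:2}. By interpolation, it suffices to establish \eqref{composite} for $m=1.$

\subsubsection*{Step 1. Rescaling}
By Theorem \ref{th:1} and a diagonal argument, there are times $s_n\to\infty$ such that
\begin{equation}\label{sn}
\eps_ns_n\to0\andf\sup_{t\leq s_n}\|\rho_n(t)-\eta(t)\|_1\to0.
\end{equation}
With $\chi$ as in \eqref{chi}, we define for $\tau\geq0,$
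$$\varrho_n(\tau):=\rho_n\Bigl(s_n+\frac\tau{\eps_n}\Bigr),\qquad D_n(\tau):=\frac1{\eps_n}\,\div v_n\Bigl(s_n+\frac\tau{\eps_n}\Bigr),\qquad a_n:=\chi(\varrho_n).$$
Then $0\leq a_n\leq2M,$ and $\varrho_n(0)\to\eta_\infty$ in $L_1.$ By \eqref{basic}, $(D_n)$ is bounded in $L_2(\R_+\times\Omega).$ Inequality \eqref{tail} becomes
\begin{equation}\label{tailn}
\sup_{\tau\geq0}\int_{\{\varrho_n\geq M\}}\varrho_n\,dx+\int_0^\infty\!\!\!\int_{\{\varrho_n\geq M\}}P(\varrho_n)\,dx\,d\tau\leq C\eps_n.
\end{equation}
Next, \eqref{divv} and \eqref{moddecay} give
$$\int_0^\infty\bigl\|D_n-\wt{P_{1/\eps_n}(\varrho_n)}\bigr\|_2^2\,d\tau=\frac1{\kappa_n\nu_n}\int_{s_n}^\infty\|G_n\|_2^2\,dt\to0.$$
For large $n,$ we have $|P_{1/\eps_n}(\varrho_n)-P(a_n)|\leq P(\varrho_n)1_{\{\varrho_n\geq M\}}.$ Hence, for all $\Theta>0,$
\begin{equation}\label{fluxn}
D_n-\wt{P(a_n)}\to0\quad\hbox{in }\ L_1((0,\Theta)\times\Omega).
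\end{equation}

\subsubsection*{Step 2. The weak limit}
Let $\varphi\in\cC^\infty(\overline\Omega),$ and let $\zeta_n$ be the field of Proposition \ref{p:transport} associated with $\varrho_n.$ That proposition, with $s=s_n,$ says that
\begin{equation}\label{massn}
\sup_{\tau\geq0}\,\biggl|\langle\varrho_n(\tau)\varphi\rangle-\langle\varrho_n(0)\varphi\rangle-\int_0^\tau\langle\varrho_n\,\zeta_n\cdot\cS D_n\rangle\,d\tau'\biggr|\to0.
\end{equation}
The integrand is bounded by $C_\varphi\|D_n\|_2,$ so the integrals are equicontinuous in $\tau.$ After extraction, $\varrho_n$ therefore converges to some $\varrho$ in $\cC([0,\Theta];L_\gamma\hbox{-weak}),$ and thus in $\cC([0,\Theta];(H^1)'),$ for all $\Theta.$ By \eqref{tailn}, $0\leq\varrho\leq M,$ and $a_n$ has the same weak limit.

We may also assume that $D_n\rightharpoonup D$ in $L_2$ and that $P(a_n)\rightharpoonup\overline P$ weakly-$*$ in $L_\infty.$ Then \eqref{fluxn} gives
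$$D=\overline P-\langle\overline P\rangle\in L_\infty(\R_+\times\Omega).$$
As $\cS D_n\rightharpoonup\cS D$ in $L_2(\R_+;H^1),$ we can pass to the limit in \eqref{massn}. We obtain
\begin{equation}\label{masslim}
\varrho_\tau+\div(\varrho V)=0,\qquad\varrho(0)=\eta_\infty,
\end{equation}
where $V:=\cS D$ in a domain and $V:=\cS D-\bar\rho^{\,-1}\langle\varrho\,\cS D\rangle$ on the torus. By the facts recalled in Section \ref{s:limit}, $\varrho$ is a renormalized solution and belongs to $\cC(\R_+;L_1).$

\subsubsection*{Step 3. Strong convergence}
Put $h(z):=z\log z$ and, for $\delta\geq0,$
$$b_\delta(z):=z\int_1^z\frac{(\chi(y)-\delta)_+}{y^2}\,dy.$$
For $\delta>0,$ this function is admissible in \eqref{renorm}. Moreover, $zb_\delta'-b_\delta=(\chi-\delta)_+$ and $|b_\delta-b_0|\leq\delta|z-1|.$ We integrate the renormalized equations for $\varrho_n$ and $\varrho$ over $\Omega,$ and let $\delta\to0.$ Since $b_0=h$ on $[0,M],$ we find
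\begin{equation}\label{entropy}
\bigl[\langle b_0(\varrho_n)\rangle\bigr]_0^\tau=-\int_0^\tau\langle a_nD_n\rangle\,d\tau'\andf\bigl[\langle h(\varrho)\rangle\bigr]_0^\tau=-\int_0^\tau\langle\varrho D\rangle\,d\tau'.
\end{equation}
We have $|b_0(\varrho_n)-h(a_n)|\leq C\varrho_n1_{\{\varrho_n\geq M\}},$ and $\langle a_n\rangle\to\bar\rho$ uniformly. Let $\tau_n\to\tau.$ By \eqref{tailn} and \eqref{fluxn}, the first identity in \eqref{entropy} yields
$$\langle h(a_n(\tau_n))\rangle=\langle h(\eta_\infty)\rangle-\int_0^\tau\bigl\langle(a_n-\bar\rho)P(a_n)\bigr\rangle\,d\tau'+o(1).$$
Because $(a_n-\varrho)(P(a_n)-P(\varrho))\geq0,$
$$\liminf_{n\to\infty}\int_0^\tau\bigl\langle(a_n-\bar\rho)P(a_n)\bigr\rangle\,d\tau'\geq\int_0^\tau\bigl\langle(\varrho-\bar\rho)\overline P\bigr\rangle\,d\tau'=\int_0^\tau\langle\varrho D\rangle\,d\tau'.$$
Comparing with the second identity in \eqref{entropy}, we get
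$$\limsup_{n\to\infty}\,\langle h(a_n(\tau_n))\rangle\leq\langle h(\varrho(\tau))\rangle.$$
Now $a_n(\tau_n)\rightharpoonup\varrho(\tau)$ in $L_2,$ and $h(z)-z^2/(4M)$ is convex on $[0,2M].$ It follows that $\limsup\|a_n(\tau_n)\|_2\leq\|\varrho(\tau)\|_2,$ so the convergence is strong. With \eqref{tailn}, we conclude that
\begin{equation}\label{strong}
\varrho_n\to\varrho\quad\hbox{in }\ \cC([0,\Theta];L_1)\ \hbox{ for all }\Theta>0.
\end{equation}
In particular, $\overline P=P(\varrho),$ and $(\varrho,V)$ solves \eqref{slow}.

\subsubsection*{Step 4. Uniformity for large $\tau$}
Let $H(\tau):=\langle h(\varrho(\tau))\rangle-h(\bar\rho).$ The convexity property just used and the inequality $\log z\leq z-1$ give
$$\frac1{4M}\|\varrho-\bar\rho\|_2^2\leq H\leq\frac1{\bar\rho}\|\varrho-\bar\rho\|_2^2.$$
By \eqref{entropy} and the convexity of $P,$
\begin{equation}\label{Hdecay}
H'=-\bigl\langle(\varrho-\bar\rho)(P(\varrho)-P(\bar\rho))\bigr\rangle\leq-\bar\rho^{\,\gamma-1}\|\varrho-\bar\rho\|_2^2\leq-\bar\rho^{\,\gamma}H.
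\end{equation}
This proves the exponential decay stated in Theorem \ref{th:2}.

By \eqref{decay}, \eqref{tailn} and \eqref{strong}, the function $\tau\mapsto\kappa_n^{-1}\cE_n(s_n+\tau/\eps_n)$ tends to $\langle e(\varrho)\rangle$ in $L_{1,loc}(\R_+).$ By \eqref{energy}, it is nonincreasing outside a null set. Hence
$$\limsup_{n\to\infty}\ \operatorname*{ess\,sup}_{\tau\geq\Theta+1}\,\bigl(\langle e(\varrho_n(\tau))\rangle-e(\bar\rho)\bigr)\leq\int_\Theta^{\Theta+1}\bigl(\langle e(\varrho)\rangle-e(\bar\rho)\bigr)d\tau,$$
and the right-hand side tends to $0$ as $\Theta\to\infty.$ For each $\delta>0,$ the strict convexity of $e$ provides $C_\delta$ such that
$$|z-\bar\rho|\leq\delta+C_\delta\bigl(e(z)-e(\bar\rho)-e'(\bar\rho)(z-\bar\rho)\bigr)\quad\hbox{for all }z\geq0.$$
Since $\langle\varrho_n\rangle=\bar\rho$ and $\varrho_n\in\cC(\R_+;L_1),$ we infer that
$$\lim_{\Theta\to\infty}\,\limsup_{n\to\infty}\,\sup_{\tau\geq\Theta}\|\varrho_n(\tau)-\bar\rho\|_1=0.$$
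Together with \eqref{strong} and \eqref{Hdecay}, this gives
\begin{equation}\label{uniform}
\sup_{\tau\geq0}\|\varrho_n(\tau)-\varrho(\tau)\|_1\to0.
\end{equation}

\subsubsection*{Step 5. Matching the two stages}
For $t\leq s_n,$ both $\rho_n(t)-\eta(t)$ and $\varrho(\eps_nt)-\eta_\infty$ tend to $0$ in $L_1,$ uniformly, by \eqref{sn}. For $t\geq s_n,$ we write the function in \eqref{composite} as
$$(\varrho_n-\varrho)(\eps_nt-\eps_ns_n)+\bigl(\varrho(\eps_nt-\eps_ns_n)-\varrho(\eps_nt)\bigr)+\bigl(\eta_\infty-\eta(t)\bigr).$$
The first term tends uniformly to $0$ by \eqref{uniform}. So does the second, because $\varrho$ is uniformly continuous in $L_1$ and $\eps_ns_n\to0.$ So does the third, because $s_n\to\infty.$ This proves \eqref{composite}.

Finally, \eqref{composite} implies
$$\sup_{t\leq T_n}\|\rho_n(t)-\eta(t)\|_1=\sup_{\tau\leq\eps_nT_n}\|\varrho(\tau)-\eta_\infty\|_1+o(1).$$
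If $\rho_0$ is not constant, then neither is $\eta_\infty,$ and $H(0)>0.$ By \eqref{Hdecay}, $\varrho(\tau)\neq\eta_\infty$ for every $\tau>0.$ The right-hand side thus tends to $0$ if and only if $\eps_nT_n\to0.$ This is \eqref{sharp}, and Theorem \ref{th:2} is proved.\qed

\end{document}
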